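# A short proof of the Fourier duality of quantum curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luu and Schwarz proved that the two connections attached to a solution of the string equation $[P,Q]=1$ are related by the local Fourier transform, and that their KP times are related by inverting a series. We give a direct, elementary proof. The normal form adapted to $P$ is carried to the normal form adapted to $Q$, up to a removable error, by a change of variable and one explicit conjugation. The proof uses no classification of connections, no stationary phase theorem, and no known formula for the local Fourier transform.

## 1. The theorem

Fix integers $p,q\ge1$ and put

$$N=p+q,\qquad H=\mathbb C((z^{-1})),\qquad K=\mathbb C((s^{-1})),$$

$$\theta=z\frac d{dz},\qquad \delta_m=\frac1m z^{-m}\Big(\theta+\frac{1-m}2\Big)\quad(m\ge1).$$

We write $O(m)$ for a series containing no power of $z$ above $z^m$.

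**Connections.** A connection is a finite-dimensional $K$-vector space $E$ with a $\mathbb C$-linear map $\nabla$ such that $[\nabla,k]=dk/ds$ for $k\in K$. If its slopes exceed $1$, its local Fourier transform $\mathcal FE=\mathcal F^{(\infty,\infty)}E$ is the connection on the same topological vector space with $(s,\nabla)$ replaced by $(-\nabla,s)$. This is the standard local description [BE, Prop. 3.12; A, §2.3]. The remark in Section 5 matches it with the global description used in [LS].

**Quantum curves.** A quantum curve is a pair of monic operators $P,Q\in\mathbb C[[x]][\partial]$, of orders $p$ and $q$, with $[P,Q]=1$. It is *normalized* if both subleading coefficients vanish.

Let $\partial$ act on $\mathbb C[z]$ as $z$, and let $x$ act as $-d/dz$. Then $1,z,\dots,z^{p-1}$ is a basis of $\mathbb C[z]$ over $\mathbb C[P]$, so $Q(z^i)=\sum_jM_{ji}(P)(z^j)$ for a polynomial matrix $M$. The *companion connection* of $(P,Q)$ is $d/ds-M(s)$. That of $(Q,-P)$ is defined in the same way.

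The $n$-th KP flow of $P$ is $\dot X=[(P^{n/p})_+,X]$ for $X=P,Q$. The $n$-th KP flow of $Q$ uses $(Q^{n/q})_+$ instead.

**Times.** Throughout, $t,\hat t\in\mathbb C^N$ satisfy $t_N=p/N$ and $\hat t_N=-q/N$. Put

$$f_t=\frac1p\sum_{k=1}^Nkt_kz^{k-p}=z^q+\cdots,\qquad g_{\hat t}=-\frac1q\sum_{k=1}^Nk\hat t_kz^{k-q}=z^p+\cdots .$$

Define two connections on the space $H$:

$$\nabla_{p,q}(t):\ \ s=z^p,\ \ \nabla=\delta_p-f_t;\qquad\qquad \nabla_{q,p}(\hat t):\ \ s=z^q,\ \ \nabla=\delta_q+g_{\hat t}.$$

These are the connections $\nabla_{M_{p,q}(t)}$ and $\nabla_{M_{q,p}(\hat t)}$ of [LS]. There the constant $\frac{1-m}2$ appears with the opposite sign, and multiplication by $z^{1-m}$ identifies the two versions.

Let $\varphi,\psi=z+O(0)$ be series inverse to each other under composition. For $f=\varphi^q$ and $g=\psi^p$, write $g=f^\vee$ and $f=g^\vee$. This is a bijection between monic series of degree $q$ and monic series of degree $p$. It says that $f(s^{1/p})$ and $g(s^{1/q})$ are inverse functions of $s$. Call $t$ and $\hat t$ *dual* if

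$$f_t^\vee=g_{\hat t}+O(-q)\qquad\text{and}\qquad g_{\hat t}^\vee=f_t+O(-p).$$

This is exactly the condition of [LS] that $f_t(s^{1/p})$ and $g_{\hat t}(s^{1/q})$ be "inverses up to gauge equivalence".

**Theorem.**

**(a)** *Every $t$ has exactly one dual $\hat t$, and for this $\hat t$,*
$$\mathcal F\,\nabla_{p,q}(t)\cong\nabla_{q,p}(\hat t).$$
*Moreover, $t_{N-1}=0$ if and only if $\hat t_{N-1}=0$.*

**(b)** *Every quantum curve determines dual $t,\hat t$ such that the companion connections of $(P,Q)$ and $(Q,-P)$ are isomorphic to $\nabla_{p,q}(t)$ and $\nabla_{q,p}(\hat t)$. If the curve is normalized, then $t_{N-1}=\hat t_{N-1}=0$. These parameters are the KP times: for $n<N$, the $n$-th flow of $P$ acts on $t$ as $\partial/\partial t_n$, and the $n$-th flow of $Q$ acts on $\hat t$ as $\partial/\partial\hat t_n$.*

**(c)** *If $p$ and $q$ are coprime, the isomorphism in (a) holds only for the dual $\hat t$.*

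Theorem 1 of [LS] is the case of coprime $p,q$ and $t_{N-1}=\hat t_{N-1}=0$. The duality itself is (a). We include (b) and (c) so that nothing is imported from [LS].

### Previous proofs

Fukuma, Kawai and Nakayama [FKN] found the relation between the times. Kharchev and Marshakov [KM] expressed the duality by an integral transform. Luu [L1] stated it as a local Fourier duality and proved it for Kac–Schwarz connections with $p$ odd. His later paper [L2] gives a simple proof of a duality of spectral curves, but does not treat the connections.

The proof in [LS] is the only proof of the full theorem that I know. It has four ingredients:

1. The normal form of the companion connection, obtained from Sato theory, the Levelt–Turrittin classification, and Schwarz's irreducibility and residue results [S1, S2].
2. Katz extensions and the stationary phase principle.
3. The explicit formula for $\mathcal F$, due to Fang [F] and Sabbah [Sa].
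4. Separate arguments for $p$ odd and for $q$ odd.

The simplest proof of ingredient 3 that I know is Graham-Squire's [G]. It uses Arinkin's fractional powers of operators and a binomial expansion with a commutator correction.

### What is new

The new step is the identity

$$[\Omega,z^p]=\delta_q,\qquad[\Omega,z^q]=\delta_p,\qquad\text{where}\quad\Omega=\frac{z^{-N}}{2pq}\Big(\theta+\frac{1-N}2\Big)^2. \tag{1}$$

It shows that conjugation by $1+\Omega$ moves the derivative from one member of a pair to the other, with the correct constant term. This replaces ingredients 2–4, and the same setting reduces ingredient 1 to a trace computation.

The other tools are classical, and we prove them here. Lemma 1 is Schur's dressing argument (see [GZ] for modern extensions). Lemma 2 is the normal form of [KS, S1]. Treating the derivative as a small perturbation of a multiplication operator follows [A, §7] and [G].

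## 2. Normal forms

Let $\mathcal A$ be the algebra of series $\sum_{j\le m}z^ja_j(\theta)$, where the $a_j$ are polynomials and $a(\theta)z^m=z^ma(\theta+m)$. It acts faithfully on $H$, and it contains $H$ as the multiplication operators. We write $A(v)$ for the action of $A\in\mathcal A$ on $v\in H$.

Extend the notation $O(m)$ to $\mathcal A$, and call $z^m+O(m-1)$ *monic of degree $m$*. By the geometric series, the elements $1+O(-1)$ form a group $G$. Write $(A,B)\sim(\tilde A,\tilde B)$ if the two pairs are simultaneously conjugate by an element of $G$.

The multiplication rule gives

$$[z^ja(\theta),z^m]=z^{j+m}\big(a(\theta+m)-a(\theta)\big). \tag{2}$$

Also $[\delta_m,h]=h'/(mz^{m-1})$ for $h\in H$. In particular $[\delta_m,z^m]=1$.

Let $S=1+X$ with $X=O(-r)$ and $r\ge1$. Then $SAS^{-1}=A+[X,A]S^{-1}$. So conjugation by $S$ changes an operator $A=O(m)$ only by $O(m-r)$. If $A$ is monic of degree $m$, then more precisely

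$$SAS^{-1}=A+[X,z^m]+O(m-r-1). \tag{3}$$

**Lemma 1.** *Let $m,r\ge1$. The centralizer of $z^m$ in $\mathcal A$ is $H$. If $A=z^m+O(m-r)$, then $SAS^{-1}=z^m$ for some $S=1+O(-r)$.*

*Proof.* The first claim follows from (2), because a periodic polynomial is constant.

For the second, note that every polynomial has the form $a(\theta+m)-a(\theta)$. By (2) and (3), conjugation by a suitable $1+z^{-r}a(\theta)$ therefore removes the term of degree $m-r$ from $A$. Repeat with $r+1,r+2,\dots$. The product of the conjugating operators converges degree by degree. ∎

**Lemma 2.** *If $A$ is monic of degree $m\ge1$ and $[A,B]=1$, then $(A,B)\sim(z^m,f-\delta_m)$ for some $f\in H$. For $f,\tilde f\in H$,*

$$(z^m,f-\delta_m)\sim(z^m,\tilde f-\delta_m)\iff\tilde f=f+O(-m-1).$$

*Proof.* By Lemma 1 we may assume $A=z^m$. Then $B+\delta_m$ commutes with $z^m$, so it lies in $H$.

The elements of $G$ that commute with $z^m$ are the series $h=1+O(-1)$. Conjugation by $h$ adds $h'/(mz^{m-1}h)$ to $f$. By integrating and exponentiating, we see that $h'/h$ ranges over exactly the series $O(-2)$. ∎

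Swapping the entries and changing a sign, we also get that $(g+\delta_q,z^q)\sim(\tilde g+\delta_q,z^q)$ if and only if $\tilde g=g+O(-q-1)$.

## 3. Exchanging the two normal forms

Identity (1) is a difference of two squares. With $\alpha=(1-N)/2$, formula (2) gives

$$[\Omega,z^q]=\frac{z^{-p}}{2pq}\big((\theta+\alpha+q)^2-(\theta+\alpha)^2\big)=\frac{z^{-p}}p\Big(\theta+\alpha+\frac q2\Big)=\delta_p.$$

The other half follows because $\Omega$ is symmetric in $p$ and $q$.

**Proposition 3.** *If $\varphi,\psi=z+O(0)$ are inverse series, then*

$$(z^p,\ \varphi^q-\delta_p)\sim(\psi^p+\delta_q,\ z^q).$$

*Proof.* Write $\psi=z(1+\varepsilon)$ with $\varepsilon=O(-1)$. The substitution $U(h)=h\circ\psi$ sends $z^n$ to $(1+\varepsilon)^nz^n$, so $U=\sum_{k\ge0}\varepsilon^k\binom\theta k$ lies in $G$. Conjugation by $U$ sends each $h\in H$ to $h\circ\psi$. Like conjugation by any element of $G$, it changes $\delta_p$ by $O(-p-1)$. The pair on the left thus becomes

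$$\big(\psi^p,\ \ z^q-\delta_p+O(-p-1)\big).$$

Now conjugate by $1+\Omega$. By (1), and (3) with $r=N$, the pair becomes

$$\big(\psi^p+\delta_q+O(-q-1),\ \ z^q+O(-p-1)\big).$$

It remains to remove the errors. By Lemma 1, conjugation by some $1+O(-N-1)$ makes the second entry exactly $z^q$, and it changes the first entry only by $O(-q-1)$. The commutator of the pair is still $1=[\psi^p+\delta_q,z^q]$. So the error in the first entry commutes with $z^q$, and hence lies in $H$. Lemma 2 removes it. ∎

## 4. The duality: proof of (a)

**From pairs to connections.** Let $A$ be monic of degree $m\ge1$, and let $[A,B]=1$. Laurent series in $A^{-1}$ converge in $\mathcal A$, so $K$ acts on $H$ with $s=A$. We have $[-B,k(A)]=k'(A)$ for $k\in K$.

The vectors $A^j(z^i)$, for $j\in\mathbb Z$ and $0\le i<m$, are monic series, exactly one of each degree. Hence $1,z,\dots,z^{m-1}$ is a $K$-basis of $H$, and the $s^{-1}$-adic topology is the $z^{-1}$-adic topology. We obtain a connection

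$$E(A,B):\qquad\text{the space }H,\quad s=A,\quad\nabla=-B.$$

Conjugate pairs give isomorphic connections, and

$$\nabla_{p,q}(t)=E(z^p,\,f_t-\delta_p),\qquad\nabla_{q,p}(\hat t)=E(z^q,\,-g_{\hat t}-\delta_q).$$

Suppose $A$ and $B$ are monic of degrees $p$ and $q$. The normal form in Lemma 2 shows that $E(A,B)$ has slope $N/p>1$. The connection $E(B,-A)$ has the same topological vector space, with $(s,\nabla)$ replaced by $(-\nabla,s)$. Therefore

$$\mathcal FE(A,B)=E(B,-A). \tag{4}$$

**The dual times.** Write $f_t=\varphi^q$ and $f_t^\vee=\psi^p$. Let $\operatorname{res}$ denote the coefficient of $z^{-1}dz$. It vanishes on exact forms and is invariant under the substitution $z\mapsto\psi$. Since $f_t$ has no $z^{-p}$ term,

$$0=\operatorname{res}\,\varphi^q\,d(z^p)=\operatorname{res}\,z^q\,d(\psi^p)=-\operatorname{res}\,\psi^p\,d(z^q).$$

So $f_t^\vee$ has no $z^{-q}$ term. Hence $f_t^\vee=g_{\hat t}+O(-q-1)$ for a unique $\hat t$, and no other $\hat t$ can be dual to $t$.

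Applying Proposition 3, Lemma 2, and Proposition 3 again gives

$$(z^p,f_t-\delta_p)\sim(f_t^\vee+\delta_q,z^q)\sim(g_{\hat t}+\delta_q,z^q)\sim(z^p,g_{\hat t}^\vee-\delta_p). \tag{5}$$

Lemma 2, applied to the two ends, gives $g_{\hat t}^\vee=f_t+O(-p-1)$. So $t$ and $\hat t$ are dual. By (4) and (5),

$$\mathcal F\,\nabla_{p,q}(t)=E(f_t-\delta_p,\,-z^p)\cong E(z^q,\,-g_{\hat t}-\delta_q)=\nabla_{q,p}(\hat t).$$

Finally, $t_{N-1}$ and $\hat t_{N-1}$ are nonzero multiples of the constant terms of $\varphi$ and $\psi$, and these constant terms are negatives of each other. This proves (a). ∎

## 5. Quantum curves: proof of (b)

Pseudodifferential operators map to $\mathcal A$ by $\partial\mapsto z$ and $x\mapsto-z^{-1}\theta$. An operator of order $m$ becomes $O(m)$, and a monic operator stays monic. In the basis $1,z,\dots,z^{p-1}$, the connection $E(P,Q)$ has matrix $-M(s)$, so it is the companion connection of $(P,Q)$. Likewise $E(Q,-P)$ is the companion connection of $(Q,-P)$.

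By Lemma 2, some $S\in G$ conjugates $(P,Q)$ to $(z^p,f-\delta_p)$, with $f$ monic of degree $q$.

**The coefficient $c$ of $z^{-p}$ in $f$ vanishes.** Let $C$ be the matrix of $\nabla=\delta_p-f$ in the basis $z^i$, $0\le i<p$. In the basis $S(z^i)$ its matrix is $-M$. Since $S(z^i)=z^i+O(i-1)$, the change of basis $R$ has entries in $\mathbb C[[s^{-1}]]$ and a unitriangular constant term. Taking traces in $-M=R^{-1}CR+R^{-1}\,dR/ds$ gives

$$-\operatorname{tr}M-\operatorname{tr}C=\frac d{ds}\log\det R\ \in\ s^{-2}\mathbb C[[s^{-1}]].$$

As $M$ is polynomial, the coefficient of $s^{-1}$ in $\operatorname{tr}C$ is zero. That coefficient is

$$\sum_{i=0}^{p-1}\Big(\frac1p\Big(i+\frac{1-p}2\Big)-c\Big)=-pc.$$

So $c=0$, and $f=f_t+O(-p-1)$ for some $t$. By Lemma 2, $t$ depends only on $(P,Q)$. If $\hat t$ is its dual, then (5) gives

$$(P,Q)\sim(z^p,f_t-\delta_p)\sim(g_{\hat t}+\delta_q,z^q).$$

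This identifies both companion connections.

If the curve is normalized, Lemma 1 lets us take $S=1+O(-2)$. Then $f=z^q+O(q-2)$, so $t_{N-1}=0$, and $\hat t_{N-1}=0$ by (a).

**The parameters are the KP times.** Put $L=P^{1/p}$ and let $(P,Q)$ move along the $n$-th flow of $P$. Let $S$ evolve by $\dot S=S\,(L^n)_-$. This equation is solved degree by degree, because $(L^n)_-=O(-1)$. For $X=P,Q$ we get

$$(SXS^{-1})^{\displaystyle\cdot}=S\big(\dot X+[(L^n)_-,X]\big)S^{-1}=S[L^n,X]S^{-1}.$$

Thus $SPS^{-1}$ remains $z^p$. Its monic $p$-th root $SLS^{-1}$ lies in $H$ by Lemma 1, so it equals $z$. Taking $X=Q$ now gives

$$\dot f=[z^n,f-\delta_p]=\tfrac np\,z^{n-p}.$$

So $\dot t_n=1$ and the other $t_k$ are constant. The same computation for $(Q,-P)$ gives the claim about $\hat t$. ∎

**Remark (the global description of $\mathcal F$).** In [LS], $\mathcal F$ is described as follows: extend the connection to a module over the Weyl algebra $W$, take the global Fourier transform, and apply $K\otimes_{\mathbb C[s]}-$. For a companion connection, the extension used there is $\mathbb C[z]$ with $(s,\nabla)=(P,-Q)$. Its global transform is $\mathbb C[z]$ with $(s,\nabla)=(Q,P)$, and tensoring with $K$ gives $E(Q,-P)$. So for every quantum curve, in particular along both KP orbits, this recipe gives (4) directly.

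The two descriptions agree in general, by an adjunction of Arinkin [A, §2.4] that was not needed above. Let $V$ be a holonomic $W$-module with transform $\hat V$, and suppose $E=K\otimes V$ has slopes $>1$. For every connection $E'$ with slopes $>1$,

$$\operatorname{Hom}(K\otimes\hat V,\mathcal FE')=\operatorname{Hom}_W(\hat V,\mathcal FE')=\operatorname{Hom}_W(V,E')=\operatorname{Hom}(E,E').$$

Since $\mathcal F$ is an equivalence, $\mathcal FE$ is the part of $K\otimes\hat V$ with slopes $>1$.

## 6. The converse: proof of (c)

By (a), it suffices to show that $\nabla_{q,p}(\hat t)\cong\nabla_{q,p}(\hat u)$ implies $\hat t=\hat u$.

The field $H$ is Galois over $\mathbb C((z^{-q}))$, with automorphisms $\sigma_\zeta:z\mapsto\zeta z$ for $\zeta^q=1$. Hence every $\mathbb C((z^{-q}))$-linear map $T:H\to H$ is uniquely a sum $\sum_\zeta h_\zeta\sigma_\zeta$ with $h_\zeta\in H$. Each $\sigma_\zeta$ commutes with $\delta_q$.

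Suppose $T\ne0$ and $T(\delta_q+g_{\hat t})=(\delta_q+g_{\hat u})T$. Choose $\zeta$ with $h_\zeta\ne0$. Comparing coefficients of $\sigma_\zeta$ gives

$$g_{\hat t}(\zeta z)-g_{\hat u}(z)=\frac{h_\zeta'}{qz^{q-1}h_\zeta}=O(-q).$$

The left side contains only powers above $z^{-q}$, so it vanishes. Its leading coefficient gives $\zeta^p=1$. Since $\zeta^q=1$ and $p,q$ are coprime, $\zeta=1$. Hence $\hat t=\hat u$. ∎
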